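\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}_\varpi}
\newcommand{\stm}[1]{\bigskip\noindent{\it #1.}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\bx}{\hspace{5mm}\rule{2mm}{2mm}}
\begin{document}
\thispagestyle{empty}

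\begin{center}
{\Large Unitarity of Strings on Anti de Sitter Cosets\\[2mm] and Hermitian Symmetric Spaces}\\[10mm]
Claude. Autonomous unpublished manuscript\\[12mm]
{\bf Abstract}
\end{center}
For a simple non-compact group at negative level $-k$ there are two classes of gauged WZNW models with one time direction. These are the models $G/K'$, built on Hermitian symmetric spaces, and the Anti de Sitter cosets $SO(d-1,2)/SO(d-1,1)$. No-ghost theorems have been available for the first class, where the gauge group is compact. We prove one for the second class, for $d\geq3$. It holds for discrete representations of energy $\Delta$ and spin $s$ with $s_1+d-3<\Delta<k-s_1-d+3$, in the sectors where the Lorentz group acts in its principal series. For $d\geq5$ the level and the transverse spin must satisfy an integrability condition. Modulo null states, the physical states coincide with the BRST cohomology and are counted by $d-2$ transverse oscillators. The upper bound on $\Delta$ is sharp for generic spin. The same proof applies to $G/K'$, where it gives unitarity in the Goddard--Kent--Olive formulation for unitary representations of the zero modes.

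\newpage
\setcounter{page}{1}

A Lorentzian background is acceptable for a string only if the Virasoro conditions remove the states of negative norm created by the time-like oscillators. Gauged WZNW models are among the few curved backgrounds for which this can be decided exactly. For $SL(2,\RR)$ the discrete representations are free of ghosts when the spin is bounded by the level \cite{DLP,H91,EGP}, and this remains true under spectral flow \cite{MO}.

For a simple group $G$ at negative level, the models with one time direction fall into two classes \cite{GQ}. In the first, $G/K$ is a Hermitian symmetric space and one gauges the semisimple part $K'$ of the maximal compact subgroup $K$. Hwang \cite{H98} stated a no-ghost theorem for this class, for antidominant highest weights and with the Goddard--Kent--Olive (GKO) definition of the coset. Bj\"ornsson and Hwang \cite{BH1} later found ghosts in that setting. They proved instead that the BRST formulation is unitary for antidominant weights when the level and the weights of $K'$ are integral. Supersymmetry, necessary conditions and spectral flow were studied in \cite{BH2,BH3,BF}. Modules built on unitary representations of $G$ were left aside in \cite{BH1}.

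The second class consists of the Anti de Sitter (AdS) cosets $SO(d-1,2)/SO(d-1,1)$ of \cite{BN,FL}. Both \cite{H98} and \cite{BH1} mention it and leave it open. The closest earlier work is \cite{BH4}, which applies the BRST method to the odd-dimensional models. As we understand that work, it uses highest weight modules throughout and finds ghosts. We know of no no-ghost theorem for any $d\geq3$. There are three obstacles. The gauge group is non-compact, so a discrete representation of $G$ decomposes into a continuum of its representations. The oscillators carry non-unitary representations of the gauge group. Finally, no time-like current survives the gauging, so the argument of Goddard and Thorn \cite{GT} has nothing to start from.

Our main result, the Theorem below, is a no-ghost theorem for both classes. For the AdS cosets it treats the sectors in which the Lorentz group acts in its principal series, and it determines the physical spectrum at every mass level. For $G/K'$ it treats unitary representations of the zero modes, and shows that the GKO formulation of \cite{H98} is valid for them once the weight of $K'$ is integrable. We consider one chiral half of the bosonic string.

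The general plan is that of Frenkel, Garland and Zuckerman \cite{FGZ}: a vanishing theorem, followed by a comparison of character and signature. It was applied in \cite{BH1} to the BRST formulation of cosets of Karabali and Schnitzer \cite{KS}. The deformation to infinite level comes from \cite{DLP,H98} and the use of a continuous basis from \cite{H91}. What has to be added is a calculus of signatures for a non-compact gauge group (Lemmas 1, 2, 5 and 6) and a replacement for the time-like current (Lemma 4).

\vspace{5mm}
Let $\fh_0\subset\fg_0$ be the Lie algebras of the gauge group and of $G$, and let $\fh\subset\fg$ be their complexifications. The invariant form $(\,,)$ gives long roots square length 2. For orthogonal algebras it is half the trace in the vector representation. The affine algebra $\hat\fg$ is
\[
[X_n,Y_{n'}]=[X,Y]_{n+n'}-kn(X,Y)\delta_{n+n',0},\qquad X_n^\dagger=-X_{-n}\quad(X\in\fg_0),
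\]
and we assume $\kappa=k-h^\vee>0$, where $h^\vee$ is the dual Coxeter number. Given a $\fg$-module $V$ with an invariant Hermitian form, let $\cM$ be the $\hat\fg$-module freely generated from $V$ by the negative modes, with the induced form. Let $M'$ be a unitary Virasoro module, with generators $L_n'$, whose $L_0'$ has discrete spectrum and finite multiplicities. We put $W=\cM\otimes M'$. The Virasoro generators of the string are $L_n=L_n^{\fg}-L_n^{\fh}+L_n'$, with total central charge 26.

Consider first the AdS case, and put $p=d-2\geq1$. Here $h^\vee=d-1$, and the coset has central charge
\begin{equation}\label{c}
d+\frac{d(d-1)}2\,\frac{3\kappa+d+1}{\kappa(\kappa+1)} .
\end{equation}
This cannot exceed 26, so $\kappa>1$ when $d\geq4$. We realize $\fg$ as the conformal algebra of $\RR^{p+1}$, with coordinates $x_1,\dots,x_p$ and $x_{p+1}=w$. Let $F$ be an irreducible unitary $so(d-1)$-module with highest weight $s=(s_1,s_2,\dots)$, $s_1\geq0$, and generators $S_{ab}$. On $F$-valued fields $f$ of real dimension $\Delta$,
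\begin{equation}\label{conf}
\begin{aligned}
T_a&=\partial_a, & M_{ab}&=x_a\partial_b-x_b\partial_a+S_{ab},\\
A&=x_a\partial_a+\Delta,\qquad & K_a&=2x_aA-x_bx_b\partial_a+2x_bS_{ab}.
\end{aligned}
\end{equation}
The infinitesimal character is $\Lambda=(\lambda,u_1,u_2,\dots)$, where $\lambda=\Delta-\frac{d-1}2$ and $u=s+\rho_{so(d-1)}$. The Lorentz algebra $\fh_0$ is the real span of $T_i,M_{ij},A,K_i$ with $i,j\leq p$. Then $\fg_0=\fh_0+i\fr$, where $\fr$ is the real span of $T_w,M_{iw},K_w$. The transverse rotations $M_{ij}$ span $\fm=so(p)$. We work with $\phi=w^\Delta f$, on which $\fh$ acts by \eqref{conf} with $\Delta=0$. On $\phi$ the Casimir operator $\Omega=A(A-p)-K_iT_i-\frac12M_{ij}M_{ij}$ of $\fh$ is
\begin{equation}\label{cas}
\Omega=w\partial_w(w\partial_w-p)+w^2\partial_i\partial_i-2wS_{iw}\partial_i-\tfrac12S_{ij}S_{ij}.
\end{equation}

Let $\cF$ be the space of functions on $\RR^p$ whose Fourier transform is smooth and compactly supported. For a finite-dimensional unitary $\fm$-module $\tau$, the principal series $\pi(\tau,z)$ is $\cF\otimes\tau$, on which $\fh$ acts by the $p$-dimensional version of \eqref{conf} with spin $\tau$ and dimension $p/2+z$. The $L^2$ product pairs it invariantly with $\pi(\tau,-\bar z)$. We denote an irreducible $\fm$-module by its highest weight $\sigma$. Then $\pi(\sigma,z)$ has infinitesimal character $y=(z,\sigma+\rho_\fm)$, and we also call it $\pi_y$. On it $\Omega=z^2-p^2/4+C(\sigma)$, where $C$ denotes the Casimir eigenvalue.

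Fix a real number $\nu\neq0$ and consider series
\begin{equation}\label{ser}
\phi=\sum_{m\geq m_0}w^{p/2+i\nu+m}\phi_m(x),\qquad m\in\ZZ,\quad \phi_m\in\cF\otimes F .
\end{equation}
A leading coefficient of order $m$ transforms in $\pi(F,i\nu+m)$. If it lies in one component $\sigma\subset F$, it extends uniquely to an eigenvector of $\Omega$, because at order $m'>m$ the recursion divides by numbers with imaginary part $2\nu(m'-m)$. Let $V_m\cong\pi(F,i\nu+m)$ be the span of these eigenvectors, and put
\[
V=\bigoplus_{m\in\ZZ}V_m .
\]
Lemma 2 shows that $V$ is a $\fg$-module and gives its Hermitian form.

This module is the discrete representation $D(\Delta,s)$ of lowest energy $\Delta$ and spin $s$, written in a continuous basis. Indeed, after a Fourier transform in $x$ the eigenvalue equation is an ordinary differential equation whose only finite singularity is a regular one at $w=0$. The series therefore converge for $w>0$. Above the unitarity bound, Taylor expansion of $w^{-\Delta}\phi$ at a point embeds $V$ in the direct product of the energy eigenspaces of $D(\Delta,s)$. So $V_0$ consists of generalized vectors of $D(\Delta,s)$ in the unitary principal series of the Lorentz group. The other $V_m$ are needed because $\fr$ shifts $\nu$ by imaginary units. A {\it sector} is a choice of $\pi=\pi(\sigma,i\nu)$.

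In the Hermitian case $\fg=\fk+\fp$ is the Cartan decomposition and $\fh=\fm=\fk'$. Here $V$ is any irreducible unitary $(\fg,\fk)$-module, and $\Lambda$ is its infinitesimal character. A sector is a finite-dimensional irreducible $\fk$-module $\pi$, with $\fk'$-weight $\sigma$ and with non-zero charge under the center of $\fk$.

In both cases the physical states of the sector $\pi$ are the intertwiners $\psi:\pi\to W$ that satisfy the GKO and Virasoro conditions
\begin{equation}\label{phys}
X_n\psi=L_n\psi=0\quad(X\in\fh,\ n>0),\qquad (L_0-1)\psi=0 .
\end{equation}
In the AdS case, intertwiners are always understood to be differential operators in $x$ with polynomial coefficients, the elements of $V_m$ being represented by their leading coefficients. The inner product is defined by $\psi^\dagger\psi'=\langle\psi,\psi'\rangle1_\pi$. We write $\cP$ for the space of physical states.

Put $\ell=k-2d+6$ in the AdS case. In the Hermitian case put $\ell=Ik-2h^\vee_\fm$ on each simple factor of $\fm$, where $I$ is its Dynkin index. We call $\sigma$ {\it admissible} if $\hat\fm$ has a unitary highest weight module of level $\ell$ with ground states $\sigma$. For $d=3,4$ this is no restriction. For $d=5$ it means $2\ell\in\ZZ$ and $\sigma_1\leq\ell$. For $d\geq6$ it means $\ell\in\ZZ$ and $\sigma_1+|\sigma_2|\leq\ell$.

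Let $\chi$ be the character of the unitary $\hat\fm$-module with the dual ground states $\sigma^*$, normalized to start at $q^0$, and let $\chi'=\tr_{M'}q^{L_0'}$. For a module $E$ with weights $\eta$ we write $\Phi_\pm(E)=\prod_{n\geq1}\prod_\eta(1\pm q^ne^\eta)$. The symbol $[\,\cdot\,]^\fm$ denotes the multiplicity of the trivial representation.

\stm{Theorem} Let $\sigma$ be admissible. In the AdS case assume
\begin{equation}\label{range}
s_1+d-3<\Delta<k-s_1-d+3 .
\end{equation}
In the Hermitian case assume
\begin{equation}\label{kk}
\operatorname{Re}(\Lambda,\alpha)<\kappa+\tfrac12(\alpha,\alpha)\quad\text{for all roots $\alpha$ of $\fg$.}
\end{equation}
Then the inner product on $\cP$ is positive semi-definite. The quotient of $\cP$ by its null states is isomorphic to the relative BRST cohomology, which is concentrated at ghost number zero. In the AdS case its dimension is the coefficient of $q^0$ in
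\begin{equation}\label{count}
q^{h_0-1}\,\chi'\left[\ch F\;\chi\;\frac{\Phi_-(\fm)}{\Phi_-(\CC^{d-2})}\right]^\fm ,
\end{equation}
where
\[
h_0=-\frac{\Delta(\Delta-d+1)+C(s)}{2\kappa}+\frac{C(\sigma)-p^2/4-\nu^2}{2(\kappa+1)} .
\]

\medskip
Since $\nu^2$ enters $h_0$ with a negative sign, every sufficiently high grade can be put on the mass shell. For $d=3$, eq.~\eqref{count} counts the states of one free boson. For $d=4$ it counts the states of transverse spin $\sigma$ in the product of $F$ with two free bosons. For $d\geq5$ the Weyl--Kac formula turns it into an alternating sum of such multiplicities over the affine Weyl group of $so(d-2)$.

We prove the Theorem through six lemmas and a Proposition. Lemmas 1, 2, 5 and 6 concern only the AdS case.

Let $\cC_\nu$ be the class of direct sums, with finite multiplicities, of the modules $\pi(\sigma,i\nu+m)$, $m\in\ZZ$. An intertwiner between two of these modules vanishes unless they have the same $m$, because $\operatorname{Im}\Omega=2\nu m$. If they do, commutation with $T_i$ and $A$ makes it a constant matrix. Hence $\Hom(\pi_y,\pi_{y'})$ is $\CC$ for $y=y'$ and zero otherwise. Kernels, images and homology in $\cC_\nu$ can therefore be computed on the finite-dimensional multiplicity spaces $N[z,\sigma]=\Hom(\pi(\sigma,z),N)$. An invariant Hermitian form on $N$ pairs $N[i\nu+m,\sigma]$ with $N[i\nu-m,\sigma]$. We define
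\[
\ch N=\sum_{m,\sigma}\dim N[i\nu+m,\sigma]\,t^m\ch\sigma,\qquad
\sig N=\sum_\sigma\sig N[i\nu,\sigma]\,\ch\sigma ,
\]
where the signature of a form is the number of positive minus the number of negative directions.

For a finite-dimensional graded $\fm$-module $\cO=\bigoplus\cO_m$ we put $\ch\cO=\sum t^m\ch\cO_m$. If it has an invariant Hermitian form, $\sig\cO$ is the character of a maximal positive submodule minus that of a maximal negative one. When the form pairs $\cO_m$ with $\cO_{-m}$, we have $\sig\cO=\sig\cO_0$. This applies to a tensor representation of $\fh$, graded by the eigenvalues of $A$.

\stm{Lemma 1} (i) Let $\fh$ act on $\cF\otimes\cO$ by differential operators that preserve the subspaces $\cF\otimes\cO_{\geq m}$, with subquotients $\pi(\cO_m,i\nu+m)$. Then this module belongs to $\cC_\nu$ and has character $\ch\cO$. If the product of the $L^2$ form with a form pairing $\cO_m$ and $\cO_{-m}$ is invariant, its signature is $\sig\cO$.

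(ii) Let $E$ be a tensor representation of $\fh$ and let $N\in\cC_\nu$. Then $E\otimes N\in\cC_\nu$ and $\ch(E\otimes N)=\ch E\ch N$. For non-degenerate invariant forms, $\sig(E\otimes N)=\sig E\sig N$.

\pf The values of $\Omega$ on different subquotients have different imaginary parts, so polynomials in $\Omega$ split the filtration. The summand with $m=0$ lies in $\cF\otimes\cO_{\geq0}$ and projects isomorphically onto $\cF\otimes\cO_0$. This projection preserves inner products, since $\cO_{>0}$ is orthogonal to $\cO_{\geq0}$. This proves (i).

For (ii), take first $N=\pi(\sigma,z)$ and conjugate by $\exp(x_iT_i^E)$, where the superscript denotes the action on $E$. This operator is polynomial in $x$ and preserves the forms. It turns the generators into those of $\bigoplus_m\pi(E_m\otimes\sigma,z+m)$, except for an additional term $K_i^E$ in $K_i$, which raises $m$. So (i) applies. A general $N$ is an orthogonal sum of modules $\pi(\sigma,i\nu)$, with either sign of the form, and of pairs of mutually dual isotropic summands. Such a pair stays of this kind after tensoring with $E$, and has signature zero.\bx

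\stm{Lemma 2} $V$ is a $\fg$-module. For $\Delta>s_1+d-3$ it has a non-degenerate invariant Hermitian form, and
\[
\ch V=\ch F\sum_{m\in\ZZ}t^m,\qquad \sig V=\ch F .
\]
Each $R\in\fr$ maps $V_m$ into $V_{m-1}+V_m+V_{m+1}$. Its component into $V_{m-1}$ multiplies the leading coefficient by $(p/2+i\nu+m-\Delta)\,\xi_R$, where $\xi_R=1,\ x_i,\ -x_jx_j$ for $R=T_w,\ M_{iw},\ K_w$.

\pf Acting on $\phi$, the generator $R$ depends on $\Delta$ through a term $-\Delta X_R$. In the three cases $X_R$ is multiplication by $1/w$, $x_i/w$ and $-(x_jx_j+w^2)/w$. The map $R\mapsto X_R$ is $\fh$-covariant, since the action of $\fh$ does not depend on $\Delta$. By \eqref{cas}, $-\frac12[\Omega,1/w]=\partial_w-\frac{p+1}{2w}$. Hence
\begin{equation}\label{gm}
R=-\tfrac12[\Omega,X_R]-\lambda X_R
\end{equation}
for $R=T_w$, and by covariance for all $R$. This is an instance of Gell-Mann's formula \cite{Her}.

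By Lemma 1, $\CC^d\otimes\pi_y$ is a sum of modules $\pi_{y'}$ with $y'-y\in\{0,\pm e_j\}$, where the $e_j$ are the unit vectors. A series \eqref{ser} that is an eigenvector of $\Omega$, with an eigenvalue of imaginary part $2\nu m$, lies in $V_m$, as one sees from its leading coefficient. So $X_R$ and $R$ preserve $V$ and connect only such pairs $y,y'$. The component into $V_{m-1}$ is read off from \eqref{conf}.

Consider the auxiliary form
\[
(\phi,\phi')=\operatorname{Res}_{w=0}\,w^{-p-1}\!\int d^px\,\phi^\dagger\phi'=\sum_m\int d^px\,\phi_{-m}^\dagger\phi'_m .
\]
The vector fields in $\fh_0$ preserve the measure $w^{-p-1}dw\,d^px$, and a derivative has no residue. So $\fh_0$ is anti-Hermitian, while $\Omega$ and $X_R$ are Hermitian. It follows that $V_m$ is orthogonal to $V_{m'}$ unless $m'=-m$. In that case the form is the $L^2$ product of the leading coefficients. Thus it is non-degenerate, and positive on $V_0$.

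Let $B$ act on the summand $\pi_y$ of $V$ as the number
\begin{equation}\label{b}
b(y)=\prod_j\frac1{\Gamma(\lambda+\frac12+y_j)\,\Gamma(\lambda+\frac12-y_j)},
\end{equation}
and put $\langle\phi,\phi'\rangle=(\phi,B\phi')$. For $j\geq2$ we have $|y_j|\leq s_1+p/2-1<\lambda+\frac12$, so these factors are positive. The factor with $j=1$ is non-zero, goes over into its complex conjugate under $m\to-m$, and is positive for $m=0$. The new form is therefore Hermitian, non-degenerate, $\fh_0$-invariant and positive on $V_0$.

It remains to show that $R$ is Hermitian, so that $iR\in\fg_0$ is anti-Hermitian. Put $\delta=\frac12\sum_j(y_j'^2-y_j^2)$. By \eqref{gm} the component of $R$ from $y$ to $y'$ is $-(\lambda+\delta)X_R$. That of its adjoint for the auxiliary form is $-(\lambda-\delta)X_R$. We therefore need $(\lambda+\delta)b(y')=(\lambda-\delta)b(y)$. This is trivial for $y'=y$. For $y'=y\pm e_j$ we have $\delta=\frac12\pm y_j$, and it is the functional equation of the Gamma function.\bx

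\medskip
For scalar $F$, the factor $|\Gamma(\lambda+\frac12+i\nu)|^2$ in \eqref{b} is the one that appears in the Plancherel formula for Berezin kernels \cite{Ner,Sep}.

From now on, characters and signatures of graded modules include a factor $q^n$ at grade $n$. In the Hermitian case they are ordinary characters and signatures with respect to $\fk$. Let $\fg^+$ and $\fg^-$ be the non-compact and compact parts of $\fg$.

\stm{Lemma 3} Under the assumptions of the Theorem the form on $\cM$ is non-degenerate, and
\[
\sig\cM=\frac{\sig V}{\Phi_-(\fg^+)\,\Phi_+(\fg^-)} .
\]

\pf We first check that \eqref{range} implies \eqref{kk}. Eq.~\eqref{range} reads $u_1-1<\lambda<\kappa+1-u_1$. Hence $|\lambda|+u_1<\kappa+1$ and $u_1+|u_2|\leq2u_1-1<\kappa+1$, which covers the long roots. Short roots occur only for even $d$, where $u_1\geq\frac12$ and, by \eqref{c}, $\kappa>1$. Then $|\lambda|<\kappa+\frac12$ and $2u_1<\kappa+2<2\kappa+1$, as required. Clearly \eqref{kk} persists if $k$ is increased with $V$ fixed.

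By symmetrization, grade $n$ of $\cM$ is $E\otimes V$, where $E$ is grade $n$ of the symmetric algebra $S(\hat\fg_-)$ of negative modes. Give $E$ the free field form, in which the oscillators of $\fg^\pm$ have norms of sign $\pm$. The form on $\cM$ is obtained from the product form by inserting an operator $\Sigma\in(\operatorname{End}E\otimes U(\fg))^\fg$. This operator is polynomial in $k$ and does not depend on $V$.

Let $U_\Lambda$ be the quotient of $U(\fg)$ in which the center acts through $\Lambda$. By Kostant's theorem the algebra $\mathcal A=(\operatorname{End}E\otimes U_\Lambda)^\fg$ is finite-dimensional. By Duflo's theorem $U_\Lambda$ acts faithfully on any Verma module $Z$ with this infinitesimal character (for both theorems see \cite[ch.~8]{Dix}). Let $Z$ have highest weight $\Lambda-\rho$, with $\Lambda$ chosen in its Weyl orbit so that $\operatorname{Re}\Lambda$ is antidominant. By the Kac--Kazhdan criterion \cite{KK}, the affine Verma module built on $Z$ is reducible only if
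\[
(\Lambda,\alpha)=n'\kappa+\tfrac j2(\alpha,\alpha)
\]
for a root $\alpha$ and integers $j\geq1$, $n'\geq0$, with $\alpha$ positive if $n'=0$. Antidominance excludes $n'=0$, and \eqref{kk} excludes $n'\geq1$. So $\Sigma$ is injective on the faithful $\mathcal A$-module $E\otimes Z$. It is then not a zero divisor in $\mathcal A$, hence invertible in $\mathcal A$, and hence invertible on $E\otimes V$.

The form on each multiplicity space is thus non-degenerate for all $k'\geq k$, and its signature does not depend on $k'$. Rescale each oscillator by $k'^{-1/2}$ and let $k'\to\infty$. The form tends to the product form on $E\otimes V$, and the formula follows, using Lemma 1 in the AdS case.\bx

\medskip
The constraints form the algebra $\fb=\mathrm{Vir}\ltimes\hat\fh$, whose Virasoro generators act on $W$ as $\cL_n=L_n^\fg+L_n'$. Let $\fb_\pm$ be the subalgebras of positive and negative modes. In the Hermitian case we restrict $W$ from now on to the charge of the sector.

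\stm{Lemma 4} The Lie algebra homology $H_j(\fb_-,W)$ vanishes for $j>0$.

\pf In the AdS case the homology is that of the complex
\[
{\textstyle\bigwedge}\fb_-\otimes S(\hat\fg_-)\otimes V\otimes M' .
\]
Assign degree 1 to each oscillator, degree $-2m$ to $V_m$ and degree 0 to $M'$. In the exterior algebra assign degree 1 to $X_{-n}$ and degree 3 to $\cL_{-n}$. This grading commutes with $\fh$, and at a fixed grade it has finite range on each multiplicity space. For $v\in V$ and a product $O$ of oscillators,
\[
L^\fg_{-n}Ov=[L^\fg_{-n},O]v-\frac1{2\kappa}\,O\sum_\alpha\Bigl(2X^\alpha_{-n}X_{\alpha,0}+\sum_{0<j<n}X^\alpha_{-j}X_{\alpha,j-n}\Bigr)v ,
\]
where $X^\alpha$ and $X_\alpha$ are dual bases of $\fg$. So $\cL_{-n}$ raises the degree by at most 3. It does so by exactly 3 only through the components $V_m\to V_{m-1}$ of Lemma 2. The terms of the differential that come from brackets in $\fb_-$ lower the degree.

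The differential therefore does not raise the degree. Its degree preserving part is the Koszul differential of the commuting operators
\[
X_{-n}\quad(X\text{ in a basis of }\fh),\qquad \epsilon\sum_R\xi_R(x)\,R^*_{-n},\qquad n\geq1 .
\]
Here $R^*$ is the basis of $\fr$ dual to $T_w,M_{iw},K_w$, and $\epsilon:V_m\to V_{m-1}$ multiplies leading coefficients by $-(p/2+i\nu+m-\Delta)/\kappa$. Since $\nu\neq0$, $\epsilon$ is invertible. Since $\xi_{T_w}=1$, a triangular change of variables, with coefficients polynomial in $x$, makes the sums $\sum_R\xi_RR^*_{-n}$ independent variables of $S(\hat\fg_-)$. The Koszul complex of a set of independent variables is exact in positive degrees. As the filtration is finite, so is the original complex.

In the Hermitian case $W=W'\otimes\mathrm{Fock}$, where the second factor is the Fock module of the time-like central current. Its charge is non-zero, so as a Virasoro module it has $c=1$ and negative weight. By the Kac determinant it is an irreducible Verma module, and so it is free over $\mathrm{Vir}_-$. Since $\cM$ is free over $\hat\fh_-$, the Hochschild--Serre spectral sequence gives
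\[
H_j(\fb_-,W)=H_j\bigl(\mathrm{Vir}_-,(W'/\hat\fh_-W')\otimes\mathrm{Fock}\bigr).
\]
This vanishes for $j>0$, because a tensor product with a free module is free.\bx

\medskip
The BRST formulation needs an auxiliary $\hat\fh$-module $U$ whose ground states are dual to $\pi$. In the Hermitian case $U$ is the integrable module with character $\chi$. In the AdS case the level must be $\tilde k=k-2p$, and we use the generalized Wakimoto realization \cite{FF,dBF}
\begin{equation}\label{wak}
\begin{aligned}
T_i&=\beta_i,\qquad M_{ij}=\gamma_i\beta_j-\gamma_j\beta_i+\mu_{ij},\qquad A={:}\gamma_j\beta_j{:}+a,\\
K_i&={:}2\gamma_i\gamma_j\beta_j-\gamma_j\gamma_j\beta_i{:}+2\gamma_ia+2\gamma_j\mu_{ij}-2\tilde k\,\partial\gamma_i .
\end{aligned}
\end{equation}
Here $[\beta_{i,n},\gamma_{j,n'}]=\delta_{ij}\delta_{n+n',0}$ and $[a_n,a_{n'}]=(\kappa+1)n\delta_{n+n',0}$. The currents $\mu_{ij}$ generate $\hat\fm$ at level $\tilde k+2=\ell$. The Sugawara tensor of \eqref{wak} equals the free field stress tensor \cite{dBF}. We let $\gamma_{i,0}=x_i$ and $\beta_{i,0}=\partial_i$ act on $\cF$, with $\beta_{i,0}$ ordered to the right, and we put $a_0=p/2-i\nu$. Then $U$ is the product of $\cF$, the Fock space of the non-zero modes of $\beta,\gamma,a$, and the unitary $\hat\fm$-module with character $\chi$. Its ground states form $\pi(\sigma^*,-i\nu)$. We write $v=\CC^p$ for the vector representation of $\fm$.

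\stm{Lemma 5} Each grade of $U$ is a finite sum in $\cC_{-\nu}$. The module $U$ has a non-degenerate invariant Hermitian form and is generated from its ground states by $\hat\fh_-$. Moreover
\[
\ch U\big|_{t=1}=\frac\chi{\Phi_-(2v+1)},\qquad \sig U=\frac\chi{\Phi_-(v)\,\Phi_+(v+1)} .
\]

\pf Take the product form for which
\[
\gamma_n^\dagger=\gamma_{-n},\quad \beta_n^\dagger=-\beta_{-n},\quad \mu_n^\dagger=-\mu_{-n},\quad a_n^\dagger=-a_{-n}+p\,\delta_{n,0}.
\]
Taking adjoints in \eqref{wak} moves $\beta_0$ to the left. Moving it back produces $-p\,\delta_{n,0}$ in $A_n^\dagger$ and $-2p\gamma_{i,-n}$ in $K_{i,n}^\dagger$. These terms cancel against those from $a_0^\dagger$, so the form is invariant.

Let $\cO_m$ be the space of oscillator states of a given grade in which the number of $\gamma$'s exceeds the number of $\beta$'s by $m$. A term in the zero mode of a current cannot contain exactly one non-zero mode. Inspection of \eqref{wak} then shows that no such term lowers $m$, and that the terms preserving $m$ give $\pi(\cO_m,-i\nu+m)$. So Lemma 1(i) applies. At each mode number the oscillators $\beta,\gamma$ give one positive and one negative copy of $v$, and $a$ has negative norm. This gives the two formulas.

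The orthogonal complement of $\hat\fh_-U$ is the common kernel of the positive modes. Let $f$ be a non-zero intertwiner from some $\pi(\tau,-i\nu+m)$ into this kernel. On its image the Sugawara $L_0$ equals $\Omega/2(\kappa+1)$. The free field $L_0$ is real, so $m=0$. Since $T_{i,n}f=0$ for $n>0$, the image contains no $\gamma$ oscillators. Commutation with $T_{i,0}$ and $A_0$ shows that $f$ has constant coefficients, and that its terms with $j$ derivatives take values in $\cO_j$. Without $\gamma$ oscillators this forces $j=0$ and excludes $\beta$ oscillators. The conditions $A_nf=M_{ij,n}f=0$ then become $a_nf=\mu_{ij,n}f=0$, so the image consists of ground states.\bx

\medskip
Gauge invariant states have infinite norm when the gauge group is non-compact, and the ordinary trace must be replaced. Put $\varpi(y)=\text{const}\cdot\prod_{\alpha>0}(y,\alpha)$, the product running over the positive roots of $\fh$. Up to a constant, $\varpi$ is $\dim\sigma\,\prod_{j\geq2}(y_j^2-z^2)$, with an additional factor $z$ for odd $d$. It is thus non-zero for $z\in i\nu+\ZZ$, and we may choose the constant so that
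\[
\varpi(i\nu,\sigma)>0,\qquad \varpi(i\nu-m,\sigma)=\overline{\varpi(i\nu+m,\sigma)}\qquad\text{for all }\sigma .
\]
For an endomorphism $f$ of a finite sum $N\in\cC_\nu$ we define
\[
\Tr f=\sum_y\varpi(y)\tr\bigl(f|_{N[y]}\bigr).
\]
This is cyclic on intertwiners, and $\Tr f^\dagger=\overline{\Tr f}$. It is a modified trace in the sense of \cite{GPT}. The next lemma rests on a formula of Bernstein \cite{Ber}.

\stm{Lemma 6} Let $E$ be a tensor representation of $\fh$. Let $Y_\alpha:N\to N'$ and $Z^\alpha:N'\to N$ be families of differential operators between finite sums in $\cC_\nu$, transforming in $E$ and in its dual. Then $\Tr\sum_\alpha Y_\alpha Z^\alpha=\Tr\sum_\alpha Z^\alpha Y_\alpha$.

\pf The families define intertwiners $Y:E\otimes N\to N'$ and $Z:N'\to E\otimes N$, and $\Tr YZ=\Tr ZY$. So it suffices to show that $\Tr f=\Tr(\tr_Ef)$ for every endomorphism $f$ of $E\otimes N$, where $\tr_E$ is the partial trace. This property passes to tensor products and direct summands of $E$, and both sides are additive over the summands of $N$. We may therefore take $E=\CC^d$ and $N=\pi_y$.

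By Lemma 1, $E\otimes\pi_y$ is then multiplicity free, and its summands have distinct infinitesimal characters. Hence $f$ is the action of a central element $\zeta$ of $U(\fh)$. Its partial trace is again central, and
\[
\varpi(y)\,(\tr_E\zeta)(y)=\sum_\eta\varpi(y+\eta)\,\zeta(y+\eta),
\]
where $\eta$ runs over the weights of $E$. Indeed, both sides are polynomials in $y$, and by Weyl's dimension formula they agree on finite-dimensional modules with $y$ far from the walls. The function $\varpi\zeta$ is antisymmetric under the Weyl group of $\fm$. By the Brauer--Klimyk rule for $\fm$, the right hand side is therefore the sum of $\varpi\zeta$ over the summands of $\bigoplus_m\pi(E_m\otimes\sigma,z+m)$, which is $\Tr f$.\bx

\medskip
We can now define the BRST complex. Let $\mathcal G$ be the Fock space of the non-zero modes of the $b,c$ ghosts of $\fb$. Let $U^\vee$ be the graded dual of $U$, formed in the AdS case with the bilinear integral pairing. Its ground states are $\pi$. The relative complex $\mathbf C$ is the subspace of $\Hom_\fh(U^\vee,W\otimes\mathcal G)$ on which the total $L_0$ vanishes, the ghost vacuum having weight $-1$. It is finite-dimensional. An operator $Y\otimes\tilde Y$, with $\tilde Y$ acting on $U$, acts on it by $f\mapsto Yf\tilde Y^{\mathsf T}$. The differential is
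\[
Q=\sum c^\alpha(J_\alpha+\tilde J_\alpha)-\tfrac12\sum f_{\alpha\beta}{}^\gamma\,{:}c^\alpha c^\beta b_\gamma{:}\ ,
\]
where all indices run over a basis of $\fb_+\oplus\fb_-$, and $J_\alpha,\tilde J_\alpha$ are the actions on $W$ and $U$.

The levels of $\hat\fh$ on $W$ and $U$ add up to $-2h^\vee_\fh$, and the two Sugawara central charges of $\hat\fh$ add up to $2\dim\fh$. The anomalies therefore cancel, and $Q^2=0$ on $\mathbf C$ \cite{FGZ,KS}. We give $\mathbf C$ the form $\langle f,g\rangle=\Tr f^\dagger g$, with the ordinary trace in the Hermitian case. It is non-degenerate by Lemmas 3 and 5, and it pairs ghost number $j$ with $-j$. With the usual conjugation of the ghosts, $Q$ is Hermitian. In the AdS case this follows from Lemma 6, which allows $\tilde J_\alpha^{\mathsf T}$ to be moved around the trace.

\stm{Proposition} Under the assumptions of the Theorem, $H^j(\mathbf C)=0$ for $j\neq0$, and the form on $H^0(\mathbf C)$ is positive definite. In the AdS case $\dim H^0(\mathbf C)$ is the coefficient of $q^0$ in \eqref{count}.

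\pf Filter $\mathbf C$ by the grade carried by $W$ and the $c$ ghosts together. No term of $Q$ lowers it. The terms that preserve it form an operator $Q_0$, which is the sum of the cohomology differential of $\fb_+$ on $W$ and the homology differential of $\fb_-$ on $U$. Passing to $\fh$-invariants is exact. So the cohomology of $Q_0$ is the invariant on-shell part of
\begin{equation}\label{E1}
H^i(\fb_+,W)\otimes H_j(\fb_-,U),
\end{equation}
at ghost number $i-j$. The form on $W$ is non-degenerate, so $H^i(\fb_+,W)$ is dual to $H_i(\fb_-,W)$. By Lemma 4 it vanishes for $i>0$. Hence $Q_0$, and with it $Q$, has no cohomology at positive ghost number.

Since $Q$ is Hermitian, $\operatorname{im}Q=(\ker Q)^\perp$. The induced form on the cohomology is therefore non-degenerate and has the same signature as the form on $\mathbf C$. It pairs $H^j$ with $H^{-j}$, so only $H^0$ survives. It remains to show that the signature of $\mathbf C$ equals its Euler characteristic.

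Consider the AdS case. A multiplicity space with $m\neq0$ is paired with that of $-m$ and does not contribute to the signature. Those with $m=0$ have $\varpi>0$. The signature of $\mathbf C$ is thus the $\fm$-invariant on-shell part of the product of the signatures of the factors. The Euler characteristic is the corresponding part of the coefficient of $t^0$ in the product of the characters, the ghosts being counted with signs. Since $\ch V=\ch F\sum t^m$, taking this coefficient amounts to replacing $\ch V$ by $\ch F$ and putting $t=1$.

As $\fm$-modules, $\fg^+=2v+2$ and $\fg^-=\fm+v+1$. At each mode number the $b$ ghosts transform in $\fm+2v+2$, and so do the $c$ ghosts. Each kind is isotropic and is paired with the other. Lemmas 1, 2, 3 and 5 give
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
&\text{character}&\text{signature}\\\hline
\cM&\dfrac{\ch F}{\Phi_-(\fm+3v+3)}&\dfrac{\ch F}{\Phi_-(2v+2)\,\Phi_+(\fm+v+1)}\\
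U&\dfrac\chi{\Phi_-(2v+1)}&\dfrac\chi{\Phi_-(v)\,\Phi_+(v+1)}\\
\mathcal G&\Phi_-(\fm+2v+2)^2&\Phi_-(\fm+2v+2)\,\Phi_+(\fm+2v+2)
\end{array}
\]
Both columns multiply to $\ch F\,\chi\,\Phi_-(\fm)/\Phi_-(v)$. The unitary module $M'$ contributes $\chi'$ to each, and the ground state weights contribute $q^{h_0-1}$. This proves the equality and gives \eqref{count}.

In the Hermitian case $V$ and $U$ are unitary, $\fg^+=\fp$, $\fg^-=\fk$, and each kind of ghost transforms in $\fk'+1\cong\fk$. The two products are
\[
\frac{\ch V\,\chi\,\Phi_-(\fk)^2}{\Phi_-(\fp)\,\Phi_-(\fk)}\qquad\text{and}\qquad
\frac{\ch V\,\chi\,\Phi_-(\fk)\,\Phi_+(\fk)}{\Phi_-(\fp)\,\Phi_+(\fk)},
\]
and again they agree.\bx

\stm{Proof of Theorem} Regard $\psi\in\cP$ as a map from the ground states of $U^\vee$ to $W$ times the ghost vacuum. If $X_n\psi=0$ for $n>0$, then $L_n^\fh\psi=0$ for $n>0$, and the eigenvalue of $L_0^\fh$ on $\psi$ is minus the ground state weight of $U$. So \eqref{phys} says precisely that $\psi$ belongs to $\mathbf C$ and is annihilated by $\fb_+$. It is then $Q$-closed. The resulting map $\cP\to H^0(\mathbf C)$ preserves inner products up to a positive factor. By the Proposition, $\cP$ is positive semi-definite and the kernel of the map consists of the null states.

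To see that the map is onto, note that $U$ is generated from its ground states by $\hat\fh_-$, so that $H_0(\fb_-,U)$ is the space of ground states. By \eqref{E1}, the cohomology of $Q_0$ at ghost number zero is then $\cP$. Let $f$ be $Q$-closed and of ghost number zero. Its lowest component in the filtration is $Q_0$-closed, and so has the form $\psi+Q_0g$ with $\psi\in\cP$. Then $f-\psi-Qg$ is $Q$-closed and starts at a higher filtration degree. After finitely many steps, $f$ is seen to be cohomologous to an element of $\cP$. The remaining claims are in the Proposition.\bx

\bigskip
In \cite{H98} it was conjectured that antidominance with respect to the non-compact roots is enough for unitarity. The Theorem confirms this for $\fk$-dominant integral highest weights, in the admissible sectors of non-zero charge. The hypothesis of the conjecture says that $-\kappa\leq(\Lambda,\alpha)\leq0$ for the non-compact positive roots of $\fg$. The irreducible highest weight module $V$ is then unitary \cite{EHW}. Every compact root is a difference of two non-compact positive roots, so \eqref{kk} holds. Without further restrictions the conjecture fails, by the examples of \cite{BH1}.

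It is natural to ask whether the range \eqref{range} can be enlarged. Suppose that $d\geq4$, that the range is not empty, and that $s'=(s_1-1,s_2,\dots)$ is dominant. Then its lower end is the unitarity bound of $D(\Delta,s)$, and its upper end is sharp. To see the latter, note that at grade one the operator of Lemma 3 is $\Sigma=k+\sum_\alpha\operatorname{ad}X^\alpha\otimes X_\alpha$, acting on $\fg\otimes V$. The conjugation used in Lemma 1, now applied to \eqref{conf}, filters $\fg\otimes V$ by modules of the same kind as $V$. Their infinitesimal characters are $\Lambda+\alpha$, with $\alpha$ a weight of $\fg$, and on them $\Sigma=\kappa+(\Lambda,\alpha)+\frac12(\alpha,\alpha)$.

By the estimates in Lemma 3, exactly one of these numbers vanishes at the upper end of \eqref{range}. It has $\alpha=(-1,-1,0,\dots)$ and belongs to the module with labels $(\Delta-1,s')$. That module contains $\pi(\sigma,i\nu)$ exactly once for each $\sigma$ in the restriction of $s'$. When $\Delta$ passes the bound, the grade one signature in such a sector therefore changes by $\pm2$, while the character is unchanged. Let $\sigma$ be admissible and let $M'$ contain a primary state of weight $-h_0$. In the Virasoro module it generates, only grades zero and one enter $\mathbf C$, so the vanishing and surjectivity arguments still apply just beyond the bound. The signature of $H^0$ now differs from its dimension, and $\cP$ contains a ghost.

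Several questions remain for the AdS cosets. We have not treated the point $\nu=0$, the discrete and complementary series of the Lorentz group, non-admissible $\sigma$, or spectrally flowed modules. Nor do we know which sectors must be combined to obtain a modular invariant partition function.

\end{document}
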